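# A nested quantum filter for end-to-end particle trajectory reconstruction on local hardware

Claude

*Autonomous unpublished manuscript*

## Abstract

The 1-Bit Quantum Filter of Chiotopoulos et al. selects track segments from $N$ candidates using $O(N\log N)$ executions of a circuit with $O(\sqrt N\log N)$ gates. It requires the tracking Hamiltonian to be constructed beforehand. Here we give an algorithm that starts from the detector hits and, with high probability, returns that Hamiltonian exactly, together with everything the filter outputs. It uses no quantum random access memory.

For sparse events and any fixed $\delta>0$, the total gate count, including data loading and all executions, is $O(N^{3/4+\delta})$ with all-to-all connectivity, $O(N^{5/6+\delta})$ on a planar grid and $O(N^{7/8+\delta})$ on a line. Up to logarithms, these need $N^{1/4}$, $N^{1/6}$ and $N^{1/8}$ qubits. The last two bounds also count every SWAP gate and idle step. A classical algorithm matching any of the three exponents would improve the best known algorithm for 3SUM.

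We also prove that black-box readout of the original filter circuit needs $\Omega(N^{5/4})$ gates, and that a multi-layer version of our filter suppresses fake segments at higher track densities. All results are asymptotic and assume error-free logical gates.

## Introduction

Track reconstruction groups the hits left in a particle detector into trajectories. In the LHCb Vertex Locator (VELO) the trajectories are nearly straight, so the difficulty is combinatorial. With $m$ hits on each of $l$ layers there are $N=(l-1)m^2$ candidate segments, of which only $O(m)$ belong to particles. This imbalance will grow at the High-Luminosity LHC.

Nicotra et al. [1] encoded the problem in a linear system of dimension $N$. Chiotopoulos et al. [2] replaced its inversion by the 1-Bit Quantum Filter, and left readout and Hamiltonian construction open. Both dominate the cost. Readout brings the total to $O(N^{3/2}\log^2N)$ gates. The circuit is also compiled from the list of aligned segment pairs, so the combinatorial search must be finished before it can run.

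Search-based methods do better. The triplet seeding of Magano et al. [3] takes time $\tilde O(N)$ when there are $O(m)$ seeds, where $\tilde O$ hides powers of $\log N$. It assumes a quantum random access memory (QRAM), whose cost can cancel the speedup [4]. Beals et al. [5] showed that many Grover searches can share their memory accesses through a sorting network. Related batching has recently been developed for data loading [6] and for geometric problems [7].

Applied to pairs of hits, batching gives $\tilde O(N^{3/4})$ gates on $\tilde O(\sqrt N)$ fully connected qubits. We treat this as the state of the art. Its advantage disappears on a planar chip, where sorting is expensive. Classically, finding collinear hits is as hard as 3SUM [8], whose exponent fell below 2 this year [9,10] and now stands at about 1.92 [11].

In this paper we present a nested filter that saves a factor $Q$ with about $Q$ qubits, up to a limit set by the connectivity. Batching saves $\sqrt Q$ with full connectivity and nothing on a plane. Our saving persists on a plane and on a line.

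Several ingredients are borrowed. The hashing step is the reduction of 3SUM to its convolution form [12,13]. Recursive quantum search was applied to collinearity, with QRAM, by Ambainis and Larka [14], and to grids by Aaronson and Ambainis [15]. Loading a table in blocks follows Low et al. [16], and balancing a sequential memory scan against an inner search follows Chailloux et al. [17]. Our contribution is a recursion in which the data shrink together with the search region, its local layout, and the resulting end-to-end bounds.

## Methods

### Hamiltonian Formulation and Cost Model

The detector has $l$ parallel planes at $z_1<\dots<z_l$. These positions are integer multiples of a common length, which we take as the unit, and $Z=z_l-z_1$. Each plane holds at most $m$ hits $x\in\mathbb R^2$ in a fixed bounded region. A segment joins hits on adjacent planes, so its slope $t\in\mathbb R^2$ satisfies $|t|\le\tau$ for a constant $\tau$. The geometry stays fixed as $m$ grows. Coordinates and the tolerance $\epsilon\in(0,1]$ are fixed-point numbers of $O(\log m)$ bits.

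Two consecutive segments that share their middle hit are *coupled* if the angle between them satisfies $\cos\theta\ge1-\epsilon$. The matrix of Refs. [1,2] is $A=3I-B$, where $B$ is the adjacency matrix of the $k$ couplings.

Put $\sigma=\sqrt{2\epsilon}$, and let $\nu,\nu'$ be the unit vectors along $(t,1)$ and $(t',1)$. Coupling means $|\nu-\nu'|\le\sigma$. We have

$$|\nu-\nu'|\le|t-t'|\le(1+\tau^2)\,|\nu-\nu'|. \tag{1}$$

The first inequality holds because projection onto the unit ball does not increase distances. The second follows from $|t-t'|\le|(t,1)\times(t',1)|\le(1+\tau^2)\sin\theta$ and $\sin\theta\le|\nu-\nu'|$.

Fix $3\le r\le l$. An *$r$-chain* is a sequence of $r$ hits on consecutive planes whose consecutive segments are all coupled. Listing the 3-chains is the same as constructing $A$. We treat each run of $r$ planes separately and number its planes $1,\dots,r$. With $\Delta=z_2-z_1$, the first two hits extrapolate on plane $q$ to

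$$\hat x_q=\frac{(z_q-z_1)x_2-(z_q-z_2)x_1}{\Delta}.$$

Let $h$ be the smallest integer power of two that is at least $lZ(1+\tau^2)\sigma$. For a chain with slopes $t_j$, Eq. (1) gives

$$|x_q-\hat x_q|=\Big|\sum_{j<q}(z_{j+1}-z_j)(t_j-t_1)\Big|\le h. \tag{2}$$

A *road* is any sequence of $r$ hits on consecutive planes with $|x_q-\hat x_q|_\infty\le3Zh$ for all $q\ge3$. Let $K$ be the number of roads in the event. We call the event *sparse* if $K=O(m)$. For $r=3$ this is the assumption $k=O(m)$ of Ref. [2], imposed at a tolerance wider by a constant factor.

Circuits consist of one- and two-qubit Clifford+$T$ gates chosen by a classical controller. We write $d=1$ for a nearest-neighbour line, $d=2$ for a square grid, and $d=\infty$ for all-to-all connectivity, with $1/\infty=0$. For $d=\infty$, the *cost* of a circuit is its gate count. For $d=1,2$, it is the number of sites times the depth, which includes routing and idling. Costs are summed over all executions.

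**Theorem 1.** *Fix $\delta>0$, and let $\gamma=3/2,\ 4/3,\ 1$ for $d=1,\ 2,\ \infty$ respectively. For every $Q\ge1$ there is an algorithm on $\tilde O(Q)$ qubits that, for any event and with probability $1-O(1/m)$, lists exactly the $r$-chains at cost*

$$C_{\rm total}=O\!\left(N^{\delta}\left[\frac NQ+N^{\gamma/2}(K+1)^{1-\gamma/2}\right]\right), \tag{3}$$

*using $\tilde O(K+1)$ circuit executions and classical time $\tilde O(C_{\rm total}+K)$. The value of $K$ need not be known.*

The rest of the Methods proves this theorem. Hidden constants and powers of logarithms may depend on $\delta$ and the geometry.

### Quantum Algorithm

We arrange the candidate segments in a square so that any $n\times n$ tile is described by only $O(n)$ words. A tile is searched by loading a smaller tile in superposition and searching it in the same way. Large loads then happen rarely, while frequent operations involve few, nearby qubits.

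**Step 1: Discretization.** Assign each hit the integer vector $c(x)=\lfloor x/h\rfloor$. For hits $x_1,x_2,x_q$ define

$$e_q=(z_q-z_1)c(x_2)-(z_q-z_2)c(x_1)-\Delta\,c(x_q).$$

The coefficients of each sign sum to at most $Z$ in magnitude, and the rounding errors lie in $[0,1)$. Hence $|e_q-\Delta(\hat x_q-x_q)/h|_\infty\le Z$. With Eq. (2) and $1\le\Delta\le Z$, this gives

$$\text{chain}\ \Longrightarrow\ |e_q|_\infty\le2Z\ \text{ for all }q\ge3\ \Longrightarrow\ \text{road}. \tag{4}$$

Pack vectors into integer keys with the linear map $\kappa(c)=c_x+Xc_y$. Choose the integer $X=m^{O(1)}$ larger than twice the magnitude of every coordinate that occurs, so that $\kappa$ is injective on the vectors we compare. Define

$$Y_q=\begin{cases}\{\kappa(c(x)):x\text{ on plane }q\},&q=1,2,\\ \{\kappa(\Delta c(x)+e):x\text{ on plane }q,\ e\in\mathbb Z^2,\ |e|_\infty\le2Z\},&q\ge3,\end{cases}$$

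and the linear forms

$$\phi_1(u,v)=u,\qquad\phi_2(u,v)=v,\qquad\phi_q(u,v)=(z_q-z_1)v-(z_q-z_2)u\quad(q\ge3).$$

Each $Y_q$ has $O(m)$ keys. Call $(u,v)$ a *marked pair* if $\phi_q(u,v)\in Y_q$ for every $q$. This holds exactly when some hits with first two keys $u,v$ satisfy the middle condition of Eq. (4). Every chain therefore gives a marked pair, and there are at most $K$ marked pairs.

**Step 2: Hashing.** Draw $p$ uniformly from the first $\lceil c_0m\log m\rceil$ primes, for a large constant $c_0$. Then $p=\tilde O(m)$. For each integer $s$, let $T_q[s]$ be the key of $Y_q$ congruent to $s$ modulo $p$ if there is exactly one, and a blank otherwise.

Call $(i,j)\in\mathbb Z^2$ a *marked cell* if the words $y_q=T_q[\phi_q(i,j)]$ are all non-blank and satisfy $y_q=\phi_q(y_1,y_2)$. In that case $(y_1,y_2)$ is a marked pair congruent to $(i,j)$. Conversely, by linearity, a marked pair $(u,v)$ gives the marked cell $(u\bmod p,\ v\bmod p)$ whenever each of its $r$ keys is alone in its residue class within its set.

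A nonzero difference of keys has $O(\log m)$ prime divisors. Only $O(m\log m)$ primes can therefore spoil a given marked pair, and for large $c_0$ it survives with probability at least $1/2$.

Let $L_0$ be the smallest power of two with $L_0\ge p$. The square $[0,L_0)^2$ contains at most $4K$ marked cells.

A *tile* of side $n$ and index $(a,b)$ consists of the cells $(na+i,nb+j)$ with $0\le i,j<n$. Its *record* $w$ consists of the $r$ windows

$$w_q[s]=T_q[n\phi_q(a,b)+s],\qquad-2Zn\le s<2Zn. \tag{5}$$

Since $|\phi_q(i,j)|\le2Z(n-1)$, these $O(n)$ words determine which of the $n^2$ cells are marked. Now divide the tile into $S^2$ subtiles of side $n/S$. The subtile with relative index $(a',b')$ has the record

$$w'_q[s]=w_q[(n/S)\,\phi_q(a',b')+s]. \tag{6}$$

These indices lie inside the parent window because $|\phi_q(a',b')|\le2Z(S-1)$. A subtile can thus be loaded from its parent without consulting the full tables.

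**Step 3: Nested Filtering.** We build a circuit $F_n$ that approximates

$$|w\rangle|z\rangle\mapsto|w\rangle|z\oplus g(w)\rangle,$$

where $g(w)=1$ if the tile with record $w$ contains a marked cell. The *error* of such a circuit is the largest norm distance from the ideal output, over all unit input states with zeroed workspace. The ideal output has zeroed workspace too.

We use the standard coherent form of Grover search [18,19]. Put $\Lambda=\lceil\log^2m\rceil$.

**Lemma 1.** *Let $R=m^{O(1)}$ be a power of two. Given the map $|w,i,z\rangle\mapsto|w,i,z\oplus f_i(w)\rangle$ for $0\le i<R$, the bit $\bigvee_if_i(w)$ can be XORed into a target with error at most $2(3/4)^{\Lambda/2}$. The circuit makes $\tilde O(\sqrt R)$ calls on a fixed schedule, and uses $\tilde O(1)$ further qubits and $\tilde O(1)$ further gates per call.*

*Proof.* Add $R$ unmarked indices, and write the marked fraction as $\sin^2\vartheta$. If it is nonzero, it lies in $[1/(2R),1/2]$, so $\sin2\vartheta\ge R^{-1/2}$. Lemma 2 of Ref. [18] states that a uniformly random number of Grover iterations in $\{0,\dots,J-1\}$ yields a marked index with probability at least $1/4$, provided $J\ge1/\sin2\vartheta$.

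Take $J$ to be the smallest power of two that is at least $\sqrt R$, and hold the iteration count in uniform superposition. Each iteration computes $f_i$, applies a phase, uncomputes $f_i$ and reflects. Only the phase and the reflection depend on the counter.

Run $\Lambda$ trials on fresh index and counter registers. XOR the disjunction of their success bits into the target, and undo the trials. If no index is marked, the result is exact. Otherwise the branch in which every trial fails has norm at most $(3/4)^{\Lambda/2}$, and the error is at most twice this. The circuit is block diagonal in $w$, so the bound extends to superpositions. ∎

Let $S$ be the smallest power of four that is at least $m^{\delta/4}$. We define $F_n$ for powers $n$ of $S$ with $n\le L_0$, so the recursion has $O(1/\delta)$ levels. The circuit $F_1$ evaluates the marking condition by reversible arithmetic with $\tilde O(1)$ gates.

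For $n>1$, divide the $S^2$ subtiles into $P$ equal groups, where

$$P=1\quad(d=\infty),\qquad P=S\quad(d=1,2).$$

Apply Lemma 1 to all groups in lockstep, giving each group its own copy of $F_{n/S}$. A call loads the selected subtile by Eq. (6), applies $F_{n/S}$, and unloads it. The parent record serves only as a control, so the searches do not disturb one another. Finally, XOR the disjunction of the $P$ results into the target and uncompute them.

**Step 4: Loading the Event.** To test a classically specified tile of side $L$, a power of two, choose a power $n\le L$ of $S$. Apply Lemma 1 to its $(L/n)^2$ subtiles of side $n$, and measure the target. Each call loads a record from the classical tables, applies $F_n$, and unloads the record.

Window $q$ of a subtile depends on its relative index only through the offset $\phi_q(a',b')$. This offset takes $O(L/n)$ values, although there are $(L/n)^2$ subtiles. We compute the offset and give a copy to every word register of the window. All word registers then run through the possible offsets in parallel. At each value, a register compares its copy with that value, XORs in the corresponding table entry if they agree, and undoes the comparison. The table entries are classical constants compiled into these gates.

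**Step 5: Readout.** Test the tile $[0,L_0)^2$. Whenever a test is positive, test the four quadrants of that tile, continuing down to single cells. Repeat Steps 2–5 for $\lceil3\log_2m\rceil$ independent primes and collect the distinct marked pairs.

For each marked pair, retrieve from sorted lists the hits that generated its $r$ keys. Check every combination against the exact angular condition, and output those that are chains. By Eq. (4), all these combinations are roads, so this takes classical time $\tilde O(m+K)$.

### Complexity Analysis

#### Gate Complexity

We use one routing result [20]. Any permutation of a line of $s$ sites can be performed in $s$ rounds of parallel neighbour swaps, and any permutation of an $s\times s$ grid in $3s$ rounds. A layer of arbitrary disjoint two-qubit gates therefore takes depth $O(s)$ on either layout.

**Lemma 2.** *The circuit $F_n$ uses $\tilde O(n)$ qubits and has cost $\tilde O(S^4n^{1+1/d})$. For $d=1,2$ its depth is $\tilde O(S^4n^{1/d})$.*

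*Proof.* By Lemma 1, $F_n$ has $\tilde O(S/\sqrt P)$ rounds, each making $P$ simultaneous calls to $F_{n/S}$.

To load a subtile, run through its at most $S^2$ possible indices. For each, compute an equality flag, fan it out with a CNOT tree, copy the windows of Eq. (6) with one layer of Toffoli gates, and uncompute the flags. Perform the loads of the $P$ groups in turn. All operations between rounds then act on $\tilde O(n)$ qubits and have depth $\tilde O(S^3)$ before routing.

For $d=\infty$, each level adds $\tilde O(n)$ qubits, and the gate count obeys

$$G_n\le\tilde O(S)\,(G_{n/S}+S^3n),\qquad\text{so}\qquad\frac{G_n}{n}\le\tilde O(1)\left(\frac{G_{n/S}}{n/S}+S^4\right).$$

The number of levels is constant, so $G_n=\tilde O(S^4n)$.

For $d=1,2$, lay out $F_n$ on an interval or square of side $s_n$. Place the $S$ copies of $F_{n/S}$ next to each other, with $S^{1/d}$ along each axis. Enlarge the region to hold the other $\tilde O(n)$ qubits. Then

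$$s_n\le S^{1/d}s_{n/S}+\tilde O(n^{1/d}),$$

which gives $s_n=\tilde O(n^{1/d})$. The copies run simultaneously in disjoint regions. Every other layer is routed across the whole region. The depth therefore obeys $D_n\le\tilde O(\sqrt S)\,(D_{n/S}+S^3n^{1/d})$, so

$$\frac{D_n}{n^{1/d}}\le\tilde O(1)\left(S^{\frac12-\frac1d}\,\frac{D_{n/S}}{(n/S)^{1/d}}+S^4\right). \tag{7}$$

For $d\le2$ the factor $S^{1/2-1/d}$ is at most one. Hence $D_n=\tilde O(S^4n^{1/d})$, and multiplying by the $\tilde O(n)$ sites gives the cost. ∎

Equation (7) explains why the plane suffices. At each level the number of rounds grows by $\sqrt S$, while the distance the data travel shrinks by $\sqrt S$.

**Lemma 3.** *With $\tilde O(Q)$ qubits, a tile of side $L$ can be tested at cost $\tilde O\big(S^4[L^2/Q+L^\gamma]\big)$.*

*Proof.* Step 4 makes $\tilde O(L/n)$ calls. For $d=\infty$, a load scans $O(L/n)$ values at each of $O(n)$ words and uses $\tilde O(L)$ gates.

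For $d=1,2$, distributing the offsets takes depth $\tilde O(n^{1/d})$. One further permutation places each word register, with its offset copy and scratch qubits, on $\tilde O(1)$ consecutive sites of a path through the grid. The scans are then local and take depth $\tilde O(L/n)$.

In every case a load costs $\tilde O(L+n^{1+1/d})$. With Lemma 2, the test costs

$$\tilde O\!\left(\frac Ln\Big[L+S^4n^{1+1/d}\Big]\right)=\tilde O\!\left(\frac{L^2}{n}+S^4Ln^{1/d}\right).$$

Take $n$ to be the largest power of $S$ not exceeding $\min(Q,L^{2-\gamma})$. Then $L^2/n\le S(L^2/Q+L^\gamma)$. Also $Ln^{1/d}\le L^\gamma$, because $(2-\gamma)/d=\gamma-1$ in all three cases. ∎

Suppose that every test answers correctly. For one prime, Step 5 tests at most $\min\{(L_0/L)^2,\ 16(K+1)\}$ tiles of side $L$. We use the first of these bounds for the term $L^2/Q$. For the term $L^\gamma$ we use $\min(a,b)\le a^{\gamma/2}b^{1-\gamma/2}$. All tests of side $L$ together then cost

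$$\tilde O\!\left(S^4\left[\frac{L_0^2}{Q}+L_0^{\gamma}(K+1)^{1-\gamma/2}\right]\right).$$

There are $O(\log m)$ side lengths and $O(\log m)$ primes. Since $L_0^2=\tilde O(N)$ and $S^4=O(N^{\delta/2})$, Eq. (3) follows.

The controller builds the tables in time $\tilde O(m)$ and writes each circuit in time nearly linear in its cost. This includes the routing schedules, which come from odd-even transposition sorts and an edge colouring of a bipartite multigraph, computable in nearly linear time [21].

#### Sampling Complexity

Each test is one circuit execution, so there are $O((K+1)\log^2m)$ executions. For sparse events this is $\tilde O(\sqrt N)$.

It remains to bound the failure probability. Replace the ideal subroutine calls by the actual ones, one at a time, starting with the last. Each replacement acts on a state with zeroed subroutine workspace, so the errors add by the triangle inequality. A test contains $m^{O(1)}$ applications of Lemma 1, and its error is therefore $m^{O(1)}(3/4)^{\Lambda/2}=m^{-\omega(1)}$. A correct run contains $m^{O(1)}$ tests, so all are correct with probability $1-m^{-\omega(1)}$.

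Each of the $O(m^2)$ marked pairs is spoiled by every chosen prime with probability at most $m^{-3}$. The total failure probability is $O(1/m)$, which completes the proof of Theorem 1. ∎

## Results

### Performance Evaluation

For sparse events, set $Q=N^{1/2-\gamma/4}$ in Eq. (3). The total cost becomes $O(N^{1/2+\gamma/4+\delta})$.

| Method | Hardware | Qubits | Total cost |
|---|---|---|---|
| 1-Bit Quantum Filter [2], given $A$ | all-to-all | $\log N$ | $N^{3/2}$ |
| Triplet seeding [3] | QRAM | polylogarithmic | $N$ |
| Batched pair search, using [5] | all-to-all | $N^{1/2}$ | $N^{3/4}$ |
| Batched pair search, using [5] | plane | up to $N^{1/2}$ | $N$ |
| **Nested filter** | all-to-all | $N^{1/4}$ | $N^{3/4+\delta}$ |
| **Nested filter** | plane | $N^{1/6}$ | $N^{5/6+\delta}$ |
| **Nested filter** | line | $N^{1/8}$ | $N^{7/8+\delta}$ |

*Table 1. Resources per sparse event, up to logarithmic factors.*

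The batched entries are our own application of Ref. [5] to this problem. On a tile of side $Q$, it runs $Q$ searches for $\sqrt Q$ iterations, and each iteration sorts $O(Q)$ records at cost $\tilde O(Q^{1+1/d})$. Over $\tilde O(N/Q^2)$ tiles this totals $\tilde O(NQ^{1/d-1/2})$, which gives no saving for $d\le2$.

With $r=3$, our output also determines the output of the 1-Bit Quantum Filter. After preparing a uniform state, that circuit applies $2k$ controlled two-level rotations and a constant number of gates on two ancillas. All uncoupled segments share the same four amplitudes throughout, and at most $2k$ segments are coupled. Given the couplings, the final state can therefore be computed in $O(k+1)$ arithmetic operations. On any event within our assumptions, we can reproduce the filter's output distribution, and hence its efficiency and fake rate.

### Limits of Black-Box Readout

Chiotopoulos et al. suggest amplitude amplification as a way to reduce the readout cost. The following bound limits every scheme of that kind.

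**Proposition 1.** *Suppose an algorithm accesses the event only through controlled evolutions $e^{iAt}$, with arbitrary $t$, and lists the coupled segments of every sparse three-layer event with probability at least $2/3$. Then it needs $\Omega(N^{3/4})$ calls.*

*Proof.* Let $m$ be a large power of two and $\sigma=m^{-3}$. Place planes at $z=1,2,3$, and tracks parallel to the beam at $\xi_a=(a/m,a^2/m^2)$ for $1\le a\le m$. Unless $a=b=c$, we have $|\xi_a-2\xi_b+\xi_c|_\infty\ge m^{-2}$. The only roads and couplings are therefore the $m$ tracks.

Relabel the hits of the middle plane by an unknown permutation $\pi$, and put $\chi_{ab}=[\pi(a)=b]$. Pair segment $(a,b)$ of the first gap with segment $(b,a)$ of the second. The matrix $A$ is block diagonal on these pairs, with diagonal entries $3$ and off-diagonal entries $-\chi_{ab}$. Two queries to $\chi$ thus implement a controlled $e^{iAt}$. The required output reveals $\pi$, and hence its parity.

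We apply Ambainis's adversary bound [22]. Suppose inputs with different answers are related so that each has at least $D$ partners. Let $\ell_{\chi,i}$ count the partners of $\chi$ that differ from it at bit $i$. If $\ell_{\chi,i}\ell_{\chi',i}\le\ell$ whenever related inputs $\chi,\chi'$ differ at $i$, then $\Omega(D/\sqrt\ell)$ queries are needed.

Relate even and odd permutations that differ by a transposition, so $D=m(m-1)/2$. A bit equal to 1 is changed by $m-1$ transpositions, and a bit equal to 0 by exactly one. Thus $\ell=m-1$, and the bound is $\Omega(m^{3/2})$. ∎

The hardness of learning a permutation in this way is known; see, for example, Ref. [23]. The evolution circuit of Ref. [2] has at least one gate per coupling. Any readout that calls it as a black box therefore uses $\Omega(N^{5/4})$ gates, more than the nested filter needs even on a line.

### Comparison with Classical Algorithms

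**Proposition 2.** *If a classical algorithm lists the couplings of sparse events in time $O(N^c)$, with $c\ge1/2$, then 3SUM on $m$ integers of polynomial size can be solved in randomized time $\tilde O(m^{2c})$.*

*Proof.* We follow Ref. [8]. Given sets $U,V,W$ of $m$ integers bounded in magnitude by a power of two $H=m^{O(1)}$, we must decide whether $u+w=v$ has a solution. Place hits at $(u/H,0)$, $(v/2H,0)$ and $(w/H,0)$ on the planes $z=1,2,3$. For $\sigma$ a small enough constant multiple of $1/H$, roads, couplings and solutions coincide.

If there are more than $m$ solutions, testing $O(m)$ random pairs $(u,w)$ finds one with probability at least $0.9$. Otherwise the event is sparse. In that case we run the assumed algorithm, stop it at its time bound, and verify its output. ∎

Matching our exponents on a line, on a plane or with full connectivity would give 3SUM exponents of $7/4$, $5/3$ or $3/2$. All are well below the $1.921$ of Ref. [11].

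Our construction also solves 3SUM itself. Take $r=3$ and $\phi_3(u,v)=u+v$, and test only the full square. By Lemma 3, this needs $O(m^{1+\delta})$ gates without QRAM, or cost $O(m^{4/3+\delta})$ on a plane, for any fixed $\delta>0$.

### Sparsity and Fake Rate in Random Events

Suppose that, given the collision vertices, $m$ particles are independent. Each leaves at most one hit per plane, with a position density bounded by a constant. The hits of a single particle may be correlated arbitrarily, which allows for scattering, finite resolution and inefficiency. Write $\mu=m\sigma^2$ and assume $\mu\le1$. A road or segment is *fake* if its hits come from more than one particle.

**Proposition 3.** *The expected number of fake roads is $O(m\mu+m^2\mu^{r-2})$. If the densities are also bounded below on a common fixed disc in three consecutive planes, the expected number of coupled fake segments in $A$ is $\Omega(m^2\mu)$.*

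*Proof.* The hits of a road lie within $O(\sigma)$ of a straight line, so any two of them confine each of the others to an area $O(\sigma^2)$. There are $O(m^s)$ ways to assign the $r$ hits to $s$ distinct particles.

If $2\le s<r$, some particle supplies two hits. Condition on that particle. Each of the other $s-1$ must independently hit an area $O(\sigma^2)$, so these assignments contribute $O(m\mu^{s-1})=O(m\mu)$. If $s=r$, condition on two particles to obtain $O(m^2\mu^{r-2})$.

For the lower bound, take the first-plane hit of one particle and the second-plane hit of another. With constant probability, both lie in the concentric disc whose radius is smaller by a factor $4Z$. Their extrapolation then lies in the disc of half the radius. Each remaining particle lands within $\sigma$ of it with probability $\Omega(\sigma^2)$, so at least one does with probability $\Omega(\mu)$. By Eq. (1), this couples the fake segment. Summing over the $m(m-1)$ ordered pairs gives the claim. ∎

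It follows that $\mathbb E K=O(m)$ whenever

$$m=O\big(\sigma^{-2(r-2)/(r-1)}\big). \tag{8}$$

If $m$ is asymptotically below this scale, the listed chains contain $o(m)$ fake segments in expectation.

For the three-hit criterion of Ref. [2], the scale is $1/\sigma$, and the lower bound shows that coupled fake segments dominate beyond it. In this model, our sparsity assumption therefore holds in the same range as theirs. With $r=5$ the scale rises to $\sigma^{-3/2}$, at the same asymptotic cost. In exchange, a true segment is guaranteed to be found only if it lies in a run of $r$ consecutive hits that pass the angular cuts.

## Discussion

The gain comes from the geometry of straight tracks. A tile with $n^2$ candidates has a description of size $O(n)$, so loading it and searching it take comparable numbers of gates. An algorithm that sees only the evolution $e^{iAt}$ cannot use this structure to make its calls cheaper.

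We claim no practical speedup at present LHCb multiplicities. For $N=10^6$ to $10^7$, the planar saving $N^{1/6}$ is only 10 to 15, and the constants and logarithms in our construction exceed it. The circuits also use more qubits than those of Ref. [2] and would need error correction. The all-to-all bound counts gates only, and batched search has much smaller depth in that setting.

The comparison concerns the problem defined by the Hamiltonian, which places no constraint on a track's origin. Algorithms such as Search by Triplet [24] use azimuthal windows to discard most candidates for tracks from the beam line. Our classical comparison does not apply to that easier problem. It also rests on the current state of 3SUM, whose exponent may fall further.

Finally, Proposition 1 does not bound algorithms that read the hit coordinates. It remains open whether such algorithms can beat $N^{3/4}$, and whether $N^{5/6}$ is optimal on a plane.

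## Conclusion

For sparse events, Hamiltonian construction and readout can both be carried out without QRAM, at a total cost polynomially below the number of candidate segments. The nested filter lowers the total of the 1-Bit Quantum Filter from $\tilde O(N^{3/2})$ to $O(N^{3/4+\delta})$ gates, with quadratically fewer qubits than batched search. It remains sublinear in $N$ on a plane and on a line, with routing and idling included.

## Data and code availability

This work is analytical. No data were generated, and no simulations or hardware runs were performed.
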